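# In Products, the Cheeger Constant Drops by at Most a Factor of $\sqrt{2\pi}$

Claude

*Autonomous unpublished manuscript*

## Abstract

The Cheeger constant of a product of any number of manifolds with probability densities is at least $1/\sqrt{2\pi}$ times the least Cheeger constant of a factor. This is the best possible constant in the 1997 theorem of Bobkov and Houdré. The same method gives the exact isoperimetric profile of the infinite-dimensional cube for small volume.

# 1. Introduction

The Cheeger constant $h$ of a manifold with a probability density is the infimum of perimeter over volume for regions of at most half the volume. A product can have a smaller Cheeger constant than any of its factors, because it can be cut diagonally. Bobkov and Houdré [BH, Thm. 1.1] showed that the loss is bounded, however many factors there are:

$$h(M_1\times\dots\times M_n)\ \ge\ K\min_i h(M_i),\qquad K=\frac1{2\sqrt6}\approx .204 .$$

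To my knowledge the best value of $K$ has remained unknown. Comparison with the exponential measure [Ba], followed by the Buser inequality of De Ponti and Mondino [DM], gives $K\approx .28$. That route cannot go past $1/\pi\approx .318$, because an interval has $h=(2/\pi)\sqrt{\lambda_1}$. Bounds for the closely related products of logistic measures appear in [BBC]. Our Corollary 3.7 settles the question:

> *The best constant in the Bobkov–Houdré inequality is $K=1/\sqrt{2\pi}\approx .399$.*

It follows from Theorem 3.6, which also determines the limiting isoperimetric profile of products of exponential or logistic measures for all volumes between $2/5$ and $3/5$.

**1.1. The proof.** There are five steps.

(1) By the comparison theorem for products 3.1, every factor may be replaced by one model, the line $L$ with logistic density.

(2) We multiply $L^n$ by one more factor, a Gaussian line whose curvature equals the spectral gap $1/4$ of $L$. Stability then bounds the total curvature of an isoperimetric hypersurface from above (Lemma 2.3).

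(3) An integration by parts on the hypersurface, one coordinate at a time, bounds the same total curvature from below (Lemma 3.2). For small mean curvature the two bounds force the region to depend on the Gaussian coordinate alone (Lemma 3.3).

(4) A barrier for the profile (Lemma 3.4) disposes of larger mean curvature.

(5) The central limit theorem shows that the result is sharp (Proposition 3.5).

**1.2. Cubes.** For the unit cube $[0,1]^n$, Barthe and Maurey [BM] give the dimension-free inequality $P\ge\sqrt{2\pi}\,\Gamma(V)$, where $\Gamma$ is the Gaussian profile. Yu [Y, Thm. 1.10, Conj. 1.11] gives an upper bound and small-volume asymptotics for the limiting profile as $n\to\infty$, and conjectures a formula for it. Our Theorem 3.8 shows that for small volume the limiting profile is exactly $\pi\Gamma$. We do not prove Yu's conjecture for all volumes.

**1.3. Credits.** The starting point is the key step in Morgan's theorem on polytopes [M2, Thms. 3.2, 3.3]: a bound on the profile of one factor lets one replace slices by the minimizers of a model space. That comparison is due to Ros [Ros], after Barthe and Maurey [BM]; see also Barthe [Ba]. Translations of Gauss space were used as test variations by McGonagle and Ross [McR]. Step (4) is a form of the familiar differential inequality for profiles (see [Bay]). The multiplier in Theorem 3.8 was suggested by the proof of the logarithmic Sobolev inequality on the circle [EY].

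## 2. A Gaussian Factor

**2.1. Definitions.** A *space* is a connected Riemannian manifold, not necessarily complete, with a positive continuous density of total mass 1. The density weights volume $V$, perimeter $P$, and all integrals. Products carry the product metric and density. The *profile* $I(M)(t)$ is the infimum of perimeter for volume $t$, and

$$h(M)=\inf_{0<t<1}\frac{I(M)(t)}{\min(t,1-t)} .$$

We write $I(M^\infty)=\inf_n I(M^n)$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\Gamma=\varphi\circ\Phi^{-1}$. Then $\Gamma'=-\Phi^{-1}$ and $\Gamma\Gamma''=-1$. Standard Gauss space of any dimension has profile $\Gamma$ [Bo]. The line $G_\lambda$ with density proportional to $e^{-\lambda y^2/2}$ has profile $\sqrt\lambda\,\Gamma$.

The *logistic line* $L$ has distribution function $\ell(x)=1/(1+e^{-x})$ and density $\ell(1-\ell)=e^{-U}$. Here

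$$U'=\tanh(x/2),\qquad U''=\tfrac12(1-U'^2).$$

**2.2. Isoperimetric regions.** Let $Y$ be either $L$ or the circle $\mathbf R/2\pi\mathbf Z$ with constant density (so that $U$ is constant). Let

$$M=Y^n\times G_\lambda,$$

with coordinates $x_1,\dots,x_n,y$, and let $E\subset M$ minimize perimeter for its volume $V\in(0,1)$. We use three standard facts, which hold for $Y^n$ as well.

(a) *Regularity* [M1, Sect. 3.10]. The boundary of $E$ consists of a smooth hypersurface $S$, of weighted area $P$, and a closed singular set of codimension at least 8 in $M$.

Write the outward unit normal as $\nu=(s_1,\dots,s_n,\sigma)$, and let $A=\nabla\nu$ be the second fundamental form, extended by $A\nu=0$.

(b) *Variation* ([Bay], [RCBM, Sect. 3]). The weighted mean curvature

$$H=\operatorname{tr}A-\sum U'(x_i)s_i-\lambda y\sigma$$

is constant. For a normal velocity $u$ with compact support in $S$, we have $V'=\int u$, $P'=H\int u$, and

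$$(P-HV)''=Q(u)=\int_S|\nabla u|^2-qu^2,\qquad q=|A|^2+\sum U''(x_i)s_i^2+\lambda\sigma^2\ge0 .$$

Moreover $Q(u)\ge0$ whenever $\int u=0$. The mean curvature varies at the rate $-(\Delta+q)u$, where $\Delta$ is the weighted Laplacian of $S$.

(c) *Cutoffs* ([SZ, Lemma 2.4], [MR, Lemma 3.1]). There are Lipschitz functions $0\le\chi_j\le1$ with compact support in $S$, eventually equal to 1 on each compact subset of $S$, with $\int|\nabla\chi_j|^2\to0$. (The references cut off the singular set. Cutting off infinity is harmless because $P<\infty$.)

Now let $J$ be continuous and concave on $[0,1]$, with $J(0)=J(1)=0$, and suppose that the inequality $I(M)\ge J$ fails somewhere. Since $M$ has finite mass, compactness and lower semicontinuity provide a region $E$ minimizing $P-J(V)$ among all regions. It satisfies $0<P<J(V)$ and minimizes perimeter for its volume. First variations of both signs give

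(1) $$J'(V+)\le H\le J'(V-).$$

If $J$ is $C^2$ near $V$, the second variation gives $Q(u)\ge J''(V)(\int u)^2$. Taking $u=\chi_j$ yields

(2) $$\int_S q\le -J''(V)\,P^2 .$$

The purpose of the Gaussian factor is the following bound, which does not depend on $n$.

**2.3. Lemma.** *Every isoperimetric region in $Y^n\times G_\lambda$ satisfies $\int_S q\le\lambda P$.*

*Proof.* Translation in $y$ has normal velocity $\sigma$ and changes $H$ at the rate $-\lambda\sigma$. Hence

$$(\Delta+q)\sigma=\lambda\sigma .$$

For a Lipschitz function $v$ with compact support in $S$, constants $b,c$, and $j$ large, integration by parts gives

(1) $$Q(bv+c\chi_j\sigma)=b^2Q(v)-2bc\lambda\int v\sigma+c^2\int\big(|\nabla\chi_j|^2-\lambda\chi_j^2\big)\sigma^2 .$$

Suppose first that $\int\sigma\ne0$. Take $b=1$, and choose $c=c_j$ so that the test function has mean zero. The $c_j$ converge to some $c$, and in the limit (1) gives

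$$0\le Q(v)+\lambda\int v^2-\lambda\int(v+c\sigma)^2\le Q(v)+\lambda\int v^2 .$$

Letting $v$ run through the cutoffs proves the lemma in this case.

Suppose next that $\int\sigma=0$. Fix $v$ with $\int v=1$, take $c=1$, and choose $b=b_j\to0$ to obtain mean zero. Then (1) gives $\int\sigma^2\le0$. Thus $\sigma\equiv0$, so that $E=E_0\times\mathbf R$ and $S=S_0\times\mathbf R$, with $E_0$ isoperimetric in $Y^n$. Let $\chi$ be a cutoff on $S_0$. The function $y\chi$, cut off evenly in $y$, has mean zero. Since $y^2$ has mean $1/\lambda$, stability gives

$$0\le\frac1\lambda\int_{S_0}\big(|\nabla\chi|^2-q\chi^2\big)+\int_{S_0}\chi^2 .$$

Again let $\chi$ run through the cutoffs. ∎

## 3. Isoperimetric Profiles of Products

We begin with the comparison theorem. For the logistic model it has a short proof, which we include.

**3.1. Comparison Theorem for Products** (cf. [Ros], [Ba], [M2, Thm. 3.2]). *Let $M$ and $N$ be spaces with $I(M)(t)\ge t(1-t)$, and let $J$ be continuous. If $I(N\times L)\ge J$, then $I(N\times M)\ge J$.*

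*Proof.* Let $E\subset N\times M$ have finite perimeter. There are locally Lipschitz functions $f$, with values in compact subintervals of $(0,1)$, which converge in $L^1$ to the indicator function of $E$, with $\int|\nabla f|\to P(E)$. For one such $f$, let $u(x)=\int_M f(x,\cdot)$, and let $m(r)$ be the volume of $\{f(x,\cdot)>r\}$ in $M$. By the coarea formula and the hypothesis,

$$\int_M|\nabla_Mf|\ \ge\ \int_0^1m(1-m)\,dr\ =\ \tfrac12\iint|f(x,z)-f(x,z')| .$$

Squaring the last integrand decreases it, and turns the expression into

$$\int_Mf^2-u^2=u(1-u)-\int_Mf(1-f).$$

Also $\int_M|\nabla_Nf|\ge|\nabla u|$. By Minkowski's inequality,

$$\int|\nabla f|\ \ge\ \int_N\sqrt{|\nabla u|^2+u^2(1-u)^2}\ -\int f(1-f).$$

The first term on the right is the perimeter of the region $\{(x,z):\ell(z)<u(x)\}$ in $N\times L$, whose slices are half-lines and whose volume is $\int f$. That term is therefore at least $J(\int f)$. The last term tends to 0. ∎

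The next lemma supplies lower bounds to set against Lemma 2.3. We return to the notation of 2.2. Given a function $w(x,s)$ on $Y\times[-1,1]$, put

$$F(x,s)=U''s^2-(1-s^2)\big(w_x+\tfrac14w_s^2\big)+U'w+Hsw .$$

**3.2. Lemma.** *Let $E$ be an isoperimetric region in $Y^n\times G_\lambda$. Suppose that each $w(x_i,s_i)$ is a $C^1$ function on $S$, that $F\ge0$, and that $w^2\le C(1+F)$ for some constant $C$. Then*

(1) $$\int_Sq\ \ge\ \int_S\Big(\lambda\sigma^2+\sum_iF(x_i,s_i)\Big).$$

*If in addition $F>\lambda s^2$ whenever $s\ne0$, then $P\ge\sqrt\lambda\,\Gamma(V)$.*

*Proof.* Let $T_i=e_i-s_i\nu$ be the tangential part of the $i$th coordinate vector, and let $a_i=A(e_i,e_i)$. For any real numbers $b_i$, the tensor $B=\sum b_i\,T_i\otimes T_i$ satisfies $\langle A,B\rangle=\sum b_ia_i$ and

$$|B|^2=\sum_{i,k}b_ib_k(\delta_{ik}-s_is_k)^2=\sum(1-2s_i^2)b_i^2+\Big(\sum s_i^2b_i\Big)^2\le\sum(1-s_i^2)b_i^2 .$$

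The last step is the Cauchy–Schwarz inequality with $\sum s_i^2\le1$. Since $|A|^2\ge\langle A,B\rangle-\frac14|B|^2$,

(2) $$|A|^2\ge\sum\Big(b_ia_i-\tfrac14(1-s_i^2)b_i^2\Big).$$

The weighted divergence of $T_i$ on $S$ is $-U'(x_i)-Hs_i$. The derivatives of $x_i$ and $s_i$ along $T_i$ are $1-s_i^2$ and $a_i$. Hence, with $w$ evaluated at $(x_i,s_i)$,

$$\operatorname{div}(wT_i)=(1-s_i^2)w_x+w_sa_i-U'w-Hs_iw .$$

Taking $b_i=w_s(x_i,s_i)$ in (2) now gives

$$q\ \ge\ \lambda\sigma^2+\sum_iF(x_i,s_i)+\sum_i\operatorname{div}(wT_i).$$

Multiply by $\chi_j^2$ and integrate. For every $\varepsilon>0$,

$$\Big|\int\chi_j^2\operatorname{div}(wT_i)\Big|\le2\int\chi_j|w||\nabla\chi_j|\le\varepsilon\int\chi_j^2(1+F)+\frac C\varepsilon\int|\nabla\chi_j|^2 .$$

Letting $j\to\infty$ and then $\varepsilon\to0$ proves (1).

By Lemma 2.3, $\int q\le\lambda\int(\sigma^2+\sum s_i^2)$. Together with (1) and the additional hypothesis, this forces every $s_i$ to vanish. Then $E$ is the product of $Y^n$ with a region in $G_\lambda$, and so $P\ge\sqrt\lambda\,\Gamma(V)$. ∎

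**3.3. Lemma.** *Let $E$ be an isoperimetric region in $L^n\times G_{1/4}$.*

**A.** *If $|H|<1$, then $\int_Sq\ge\frac14(1-H^2)P$.*

**B.** *If $|H|<1/4$, then $P\ge\frac12\Gamma(V)$.*

*Proof.* Write $\tau=U'(x)\in(-1,1)$ and $r=|s|$. Take the bounded function $w=\tau W(r)$, with $W$ chosen below. Since $U''=(1-\tau^2)/2$,

(1) $$F=(1-\tau^2)F_0+\tau^2F_1+H\tau sW,$$

where

$$F_0=\tfrac12\big(r^2-(1-r^2)W\big),\qquad F_1=W-\tfrac14(1-r^2)W'^2 .$$

For A, take $W=r^2/2$. Then $F_0=F_1=\frac14s^2(1+s^2)$, and

$$F=\tfrac14s^2(1+s^2+2H\tau s)\ge\tfrac14(1-H^2)s^2 .$$

Apply 3.2(1), using $\sigma^2+\sum s_i^2=1$.

For B, take $W=\frac18r^2(4-2r+r^2)$, which is positive for $r>0$. Expanding gives

$$F_0-\tfrac14r^2-\tfrac14rW=\tfrac1{32}\,r^4(8-5r+2r^2)\ge0,$$

$$F_1-\tfrac14r^2-\tfrac14rW=\tfrac1{64}\,r^4(2r-1)^2(3-2r+r^2)\ge0 .$$

By (1), $F\ge\frac14s^2+(\frac14-|H|)\,rW$. The last assertion of Lemma 3.2 applies. ∎

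Our barrier is Gaussian where Lemma 3.3.B is available. Elsewhere it solves the differential equation suggested by Lemma 3.3.A.

**3.4. Lemma.** *There are a number $t_0<2/5$ and a continuous concave function $J$ on $[0,1]$, with $J(0)=0$ and $J(1-t)=J(t)$, such that*

(a) *on $(0,t_0)$, $J$ is smooth, $0<J'<1$, and $JJ''=-\frac14(1-J'^2)$;*

(b) *on $[t_0,1-t_0]$, $J=\frac12\Gamma$, and both one-sided derivatives of $J$ lie in $(-\frac14,\frac14)$;*

(c) *on $[0,1]$, $J(t)\ge\sqrt{2/\pi}\;t(1-t)$.*

*Proof.* Consider the curve

$$t=.28\,(1-p)^2(2+p),\qquad J=.21\,(1-p^2)^2,\qquad 0\le p\le1,$$

which starts from the origin at $p=1$. Along it $dt/dp=-.84(1-p^2)$ and $dJ/dt=p$, which gives the equation in (a).

At $p=1/4$ we have $t>.354$ and $J<.1846$. Since $\Phi(-.38)<.352$ and $\frac12\varphi(.38)>.1855$, the curve lies below $\frac12\Gamma$ there.

At $p=1/5$ we have $t<.395$ and $J>.1935$. Since $\Phi(-.26)>.397$ and $\frac12\varphi(.26)<.1929$, the curve lies above $\frac12\Gamma$ there.

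The curve therefore meets the graph of $\frac12\Gamma$ at some $t_0\in(.354,.395)$, with slope between $1/5$ and $1/4$. Let $J$ follow the curve up to $t_0$ and $\frac12\Gamma$ from $t_0$ to $1/2$, and extend it symmetrically. On $[t_0,1-t_0]$ we have $|\frac12\Gamma'|<.19$. Hence $J$ is concave and (b) holds.

It remains to check (c). Along the curve,

$$\frac Jt-.8(1-t)=.078\,p+\frac{.75}{2+p}+.224\,p^3-.352 .$$

The right side is convex in $p$. At $p=.3$ its value exceeds $.0035$ and its derivative has absolute value less than $.0033$. So it is positive on $[0,1]$. Since $.8>\sqrt{2/\pi}$, this proves (c) on $[0,t_0]$.

On $[t_0,1-t_0]$ we have $\Gamma>.37$, so that $J''=-1/(2\Gamma)>-2\sqrt{2/\pi}$. The two sides of (c) have the same value and derivative at $t=1/2$, so (c) holds on this interval as well. ∎

The matching upper bound is well known (see e.g. [BBC], [Y]).

**3.5. Proposition.** *Suppose that a space $M$ carries a locally Lipschitz function $g$ with mean 0, variance 1, and $\int|\nabla g|^2=\lambda<\infty$. Then $I(M^\infty)\le\sqrt\lambda\,\Gamma$.*

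*Proof.* On $M^n$ let $g_n=n^{-1/2}\sum g(x_i)$. The law of $g_n$ tends to the standard normal law, and $|\nabla g_n|\to\sqrt\lambda$ in $L^1$. Given $t=\Phi(z)$ and $\varepsilon>0$, the coarea formula gives

$$\int_{z+\varepsilon}^{z+2\varepsilon}P(\{g_n<r\})\,dr\ \longrightarrow\ \sqrt\lambda\int_{z+\varepsilon}^{z+2\varepsilon}\varphi .$$

So for large $n$, some sublevel set has perimeter at most $\sqrt\lambda\,\Gamma(t)+O(\varepsilon)$ and volume between $t$ and $t+O(\varepsilon)$. Its product with the complement of a suitable small ball in $M^2$ has volume exactly $t$. The additional perimeter tends to 0 with $\varepsilon$. ∎

We can now prove the main theorem. Let $X$ denote the line with the two-sided exponential density $\frac12e^{-|x|}$. Its profile is $\min(t,1-t)$ [BH], so that $h(X)=1$.

**3.6. Theorem.** *Let $M_1,\dots,M_n$ be spaces with $I(M_i)(t)\ge t(1-t)$. Then their product $M$ satisfies*

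(1) $$I(M)(t)\ge\sqrt{2/\pi}\;t(1-t)\qquad(0\le t\le1),$$

(2) $$I(M)(t)\ge\tfrac12\Gamma(t)\qquad(2/5\le t\le3/5).$$

*Both constants are best possible. Indeed, $I(X^\infty)=I(L^\infty)=\frac12\Gamma$ on $[2/5,3/5]$.*

*Proof.* Let $J$ be the function of Lemma 3.4. We claim that

(3) $$I(L^n\times G_{1/4})\ge J .$$

If not, then by 2.2 some region $E$ minimizes $P-J(V)$ and has $0<P<J(V)$. Passing to the complement if necessary, we may assume that $V\le1/2$.

If $V\ge t_0$, then $|H|<1/4$ by 2.2(1) and 3.4(b). Lemma 3.3.B gives $P\ge\frac12\Gamma(V)=J(V)$, a contradiction.

If $V<t_0$, then $H=J'(V)\in(0,1)$. Lemma 3.3.A, inequality 2.2(2), and 3.4(a) give

$$\tfrac14(1-H^2)\ \le\ -J''(V)\,P\ <\ -J''(V)\,J(V)\ =\ \tfrac14(1-H^2),$$

again a contradiction. This proves (3).

Multiplying a region of $L^n$ by the Gaussian line changes neither its volume nor its perimeter. Hence $I(L^n)\ge J$. By Theorem 3.1 we may replace the factors $L$ by the $M_i$, one at a time, and obtain $I(M)\ge J$. Now (1) and (2) follow from Lemma 3.4.

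For sharpness, consider the odd functions $g=\operatorname{sign}(x)(e^{\beta|x|}-1)$ with $0<\beta<1/2$. On both $X$ and $L$, the density is asymptotic to a multiple of $e^{-|x|}$, so $\int g'^2\big/\int g^2\to1/4$ as $\beta\to1/2$. By Proposition 3.5, both $I(X^\infty)$ and $I(L^\infty)$ are at most $\frac12\Gamma$. The reverse inequality on $[2/5,3/5]$ was just proved. At $t=1/2$ the right sides of (1) and (2) agree. ∎

**3.7. Corollary.** *For any spaces $M_1,\dots,M_n$,*

$$h(M_1\times\dots\times M_n)\ \ge\ \frac1{\sqrt{2\pi}}\,\min_ih(M_i).$$

*No larger constant works for all $n$, since $h(X)=1$ and $h(X^n)\to1/\sqrt{2\pi}$.*

*Remark.* Let $C(M)$ be the best constant in the Poincaré inequality $\int|f-\int f|\le C\int|\nabla f|$. By the coarea formula, $C(M)=\sup_t 2t(1-t)/I(M)(t)$. Hence 3.6(1) also says that

$$C(M_1\times\dots\times M_n)\le\sqrt{\pi/2}\,\max_iC(M_i),$$

and the spaces $X^n$ show that this constant is best possible too.

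*Proof of Corollary 3.7.* We may assume that $\min h(M_i)>0$, and then, by scaling all the metrics by one factor, that it equals 1. Then $I(M_i)(t)\ge\min(t,1-t)\ge t(1-t)$. By Theorem 3.6, the product has profile at least

$$\sqrt{2/\pi}\;t(1-t)\ \ge\ \frac{\min(t,1-t)}{\sqrt{2\pi}} .$$

Finally, $h(X^n)$ is nonincreasing in $n$, and $h(X^n)\le2I(X^n)(1/2)\to\Gamma(1/2)=1/\sqrt{2\pi}$. ∎

For products of circles, the two curvature bounds conflict when the mean curvature is large rather than small. This gives an exact result for small volume.

**3.8. Theorem.** *There is a constant $t_1>0$, independent of $n$, such that every region of volume $V\le t_1$ in the unit cube $[0,1]^n$ has relative perimeter at least $\pi\Gamma(V)$. The limiting profile of the cube equals $\pi\Gamma$ on $[0,t_1]$.*

*Proof.* The upper bound is Proposition 3.5 with $g=\sqrt2\cos\pi x$. For the lower bound, scale the cube by $\pi$ and reflect it to obtain the torus $Y^n$, where $Y=\mathbf R/2\pi\mathbf Z$. It suffices to show that $M=Y^n\times G_1$ satisfies $I(M)\ge\Gamma$ on some interval $[0,t_1]$ independent of $n$.

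We first find a universal constant $H_0$ with the following property:

(1) *If $E\subset M$ is isoperimetric, is invariant under each reflection $x_i\mapsto-x_i$, and has $H\ge H_0$, then $P\ge\Gamma(V)$.*

Write $u=s^2$, and take

$$w=\alpha^2\cot x+H\beta,\qquad\alpha=\frac{s(1-u)}{1+u},\qquad\beta=\frac{s^3}3-\frac{s^5}5 .$$

By symmetry, $s_i$ vanishes at the points of $S$ where $\sin x_i=0$. In particular, $S$ is transverse to those walls. Hence $s_i/\sin x_i$ and $w(x_i,s_i)$ are smooth on $S$. Off the walls,

$$F=(1-u)\alpha^2(1-\alpha'^2)\cot^2x+H\alpha\big(s\alpha-(1-u)\alpha'\beta'\big)\cot x+(1-u)\alpha^2+H^2\big(s\beta-\tfrac14(1-u)\beta'^2\big).$$

Here $\alpha'=(1-4u-u^2)/(1+u)^2$ and $\beta'=u(1-u)$. Setting $\zeta=\alpha^2\cot x/(1+u)$ and $\eta=Hu$, we obtain

$$F-s^2=4(3+u)\,\zeta^2+s(6-3u-u^2)\,\zeta\eta+\Big(\frac13-\frac u5-\frac{(1-u)^3}4\Big)\eta^2-\frac{5-2u+u^2}{(1+u)^2}\,u^2 .$$

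The first three terms are a quadratic form in $\zeta$ and $\eta$. Four times its determinant is

$$4-\tfrac{124}{15}u+\tfrac{44}5u^2+u^3(1-u)(3+u),$$

which exceeds 2 on $[0,1]$. So the form is at least $c(\zeta^2+\eta^2)$ for a universal $c>0$, and

$$F-s^2\ge c\,\zeta^2+(cH^2-5)s^4 .$$

Choose $H_0$ with $cH_0^2>5$. For $H\ge H_0$ we have $F>s^2$ whenever $s\neq0$, and $w^2\le C(1+\zeta^2)\le C'(1+F)$. Lemma 3.2 now gives (1).

The map $2\pi\Phi$ carries the standard Gaussian line onto $Y$, preserves measure, and has Lipschitz constant $\sqrt{2\pi}$. Hence, as in [BM],

(2) $$I(M)\ge\Gamma/\sqrt{2\pi}.$$

Let $t_2$ be the point where $\Gamma/\sqrt{2\pi}$ has slope $H_0$. Let $J_0$ agree with $\Gamma/\sqrt{2\pi}$ on $[t_2,1]$ and with its tangent line at $t_2$ on $[0,t_2]$. Put $J=\min(\Gamma,J_0)$. This function is concave and has slopes at least $H_0$ on $(0,t_2)$. Since $J_0(0)>0$, it equals $\Gamma$ on an interval $[0,t_1]$ which does not depend on $n$.

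Suppose that $I(M)\ge J$ fails, and let $E$ minimize $P-J(V)$, so that $P<J(V)$. Steiner symmetrization in the circle factors preserves volume and does not increase perimeter. We may therefore assume that $E$ is invariant under the reflections. By (2), $V<t_2$, and so $H\ge H_0$ by 2.2(1). Then (1) gives $P\ge\Gamma(V)\ge J(V)$, a contradiction. ∎

**3.9. Question.** *What are the largest intervals on which $I(X^\infty)=\frac12\Gamma$, and on which the limiting profile of the cube equals $\pi\Gamma$?*

The first equality fails near $t=0$, where $\frac12\Gamma(t)>t$. The second fails near $t=1/2$, where $\pi\Gamma(t)>1$. We have not tried to optimize our intervals, and the value of $t_1$ given by the proof is very small.
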